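\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\CH}{{\sf CH}}
\newcommand{\CC}{{\sf CC}}
\newcommand{\CMC}{{\sf CMC}}
\newcommand{\HC}{{\sf HC}}
\newcommand{\LC}{{\sf LC}}
\newcommand{\UB}{{\sf UB}}
\newcommand{\CG}{{\sf CG}}
\newcommand{\OM}{{\sf OM}}
\newcommand{\HS}{{\sf HS}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FI}{{\mathcal F}}
\newcommand{\power}[1]{{\mathcal P}_{\rm f}(#1)}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qedbox}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Monadic Selection and the Strength \\ of the Uniform Boundedness Principle}
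\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much choice is needed for the uniform boundedness principle, the closed graph theorem and the open mapping theorem. The method is to let a selection return a finite set, or a formal combination of points, in place of a single point. We show that for Banach spaces, and also for Fr\'echet spaces, each of the three theorems is equivalent over $\ZF$ to the conjunction of two choice principles of this kind. We then build a model of $\ZF$ in which both principles hold although some sequence of pairs has no choice function. Hence the three theorems are strictly weaker than countable choice. Local convexity is essential: for arbitrary $F$-spaces each of them is equivalent to countable choice.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

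Since Banach's book \cite{Banach}, the uniform boundedness principle, the closed graph theorem and the open mapping theorem have normally been derived from the Baire category theorem. Blair \cite{Blair} showed that, over $\ZF$, the category theorem for complete metric spaces is equivalent to dependent choice. Its three corollaries need less, and the question arises of exactly how much.

The closest earlier work is that of Fellhauer \cite{Fellhauer}. He derived uniform boundedness for Banach spaces from countable choice $\CC$, by a gliding hump argument in the style of Sokal \cite{Sokal} (see also Brunner \cite{Brunner} for earlier work on these theorems without choice). In the other direction he showed that uniform boundedness implies countable multiple choice $\CMC$ and some weak choice principles for finite sets. This leaves open the exact strength of the principle, and in particular whether it is equivalent to $\CC$. To our knowledge the gap has not been closed since.

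Our approach has a parallel in proof theory. In the Herbrand functional interpretation \cite{BBS} an existential statement is witnessed by a finite set of candidates. To interpret the double negation shift in that setting, Escard\'o and Oliva \cite{EO} introduced selection functions $(X \to R) \to TX$ with values in a monad $T$. Such a function never commits to an element of $X$. Nevertheless, if $R$ is a $T$-algebra it determines a single outcome in $R$, and these outcomes compose under products. Vector spaces and convex sets are algebras for monads of finite combinations. Similarly, a linear argument may be able to proceed with a finite set of candidates from which it is unable to choose.

In this paper we show that this is what happens. We isolate two principles: $\HC$, which asks for boundedly many candidates, and $\LC$, which asks for a non-zero vector. For Banach spaces and for Fr\'echet spaces each of the three theorems is equivalent to $\HC + \LC$ (Theorem \ref{thm-convex}). For $F$-spaces, whose balls need not be convex, each is equivalent to $\CC$ (Theorem \ref{thm-F}).

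Finally, we prove our main result (Theorem \ref{thm-main}): if $\ZF$ is consistent, then so is
\[
\ZF + \HC + \LC + \mbox{``some sequence of pairs has no choice function''}.
\]
So the three theorems for Banach spaces do not imply countable choice, even for pairs. The model is a symmetric extension. In it the candidates are the finite orbits of names, and a sum weighted by a character combines an orbit into a non-zero vector which has enough symmetry to belong to the model. We take from \cite{EO} the monadic selection functions and their finite products, in terms of which we phrase the choice of this character (Lemma \ref{lem-character}). The unbounded, bar recursive, product will not be needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Set theory without choice, and $F$-spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Until the end of Section \ref{sec-three} we work in $\ZF$. The axiom $\CC$ says that every sequence $(S_n)$ of non-empty sets has a choice function, and $\CMC$ says that there is always a sequence of non-empty finite sets $F_n \subseteq S_n$ (Forms 8 and 126 of \cite{HR}). We freely use three facts which need no choice: finite-dimensional linear algebra, the finite-dimensional Hahn--Banach theorem, and the Baire category theorem for separable complete metric spaces. Scalars are real, \emph{complete} means that Cauchy sequences converge, and \emph{continuous} and \emph{closed} have their topological meanings.

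\begin{definition}[$F$-spaces]
An \emph{$F$-seminorm} on a vector space $X$ is a subadditive map $q \colon X \to [0,\infty)$ such that $q(\lambda x) \leq q(x)$ for $|\lambda| \leq 1$, and $q(\lambda x) \to 0$ as $\lambda \to 0$. It is an \emph{$F$-norm} if it vanishes only at $0$, and it is \emph{convex} if
\[ q(tx + (1-t)y) \leq \max(q(x), q(y)) \qquad (0 \leq t \leq 1). \]
An \emph{$F$-space} is a vector space with a complete $F$-norm $\|\cdot\|$. A \emph{Fr\'echet space} is an $F$-space whose $F$-norm is convex.
\end{definition}

This agrees with the usual notion of Fr\'echet space. If an $F$-space is locally convex, and $p_j$ is the Minkowski functional of the convex hull of $\{x : \|x\| < 2^{-j}\}$, then $\sup_j \min(2^{-j}, p_j)$ is an equivalent convex $F$-norm.

A family $(y_i)$ in an $F$-space is \emph{bounded} if $\sup_i \|\lambda y_i\| \to 0$ as $\lambda \to 0$. In that case $\sup_i \|y_i\| < \infty$, and in a Banach space the converse holds. Every sequence converging to $0$ is bounded. For each of the classes of Banach spaces, Fr\'echet spaces and $F$-spaces we consider the following statements, where $X$ and $Y$ range over the class.
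\begin{itemize}
\item[$\UB$:] If $T_i \colon X \to Y$ are continuous linear maps and $(T_i x)_i$ is bounded for each $x$, then $\sup_i \|T_i x\| \to 0$ as $\|x\| \to 0$.
\item[$\CG$:] Every linear map $X \to Y$ with closed graph is continuous.
\item[$\OM$:] Every continuous linear surjection $Y \to X$ is open.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Monads of finite combinations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Three monads $T$ will occur. The first is the set $\power{X}$ of finite subsets of $X$. The second is the set $LX$ of finite formal linear combinations $\sum_x a_x [x]$, and the third is its subset $\Delta X$ of convex combinations. If $R$ is a $T$-algebra, each $p \colon X \to R$ extends to a map $p^* \colon TX \to R$. The only instances we need are that a vector space is an $L$-algebra and a convex set is a $\Delta$-algebra, in both cases with
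\[ p^*\Big(\sum_x a_x [x]\Big) = \sum_x a_x\, p(x). \]
{\bf Notation}. For $q \colon X \times Y \to R$ we write $q_x$ for the map $y \mapsto q(x,y)$. A \emph{character} of a group is a homomorphism into $\{1,-1\}$, and $[D : D']$ is the index of a subgroup $D'$ in $D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monadic Selection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with the two choice principles. The first is close to a principle which Fellhauer calls asymptotic choice.

\begin{definition}[Herbrand choice and linear choice] \mbox{}
\begin{itemize}
\item[$\HC$:] For every sequence $(S_n)_{n \geq 1}$ of non-empty sets there are an infinite set $A$ and a sequence $(F_n)_{n \in A}$ with $F_n \subseteq S_n$ and $1 \leq |F_n| \leq n$.
\item[$\LC$:] For every sequence $(V_n)_{n \geq 1}$ of non-zero finite-dimensional vector spaces there are an infinite set $A$ and a sequence $(v_n)_{n \in A}$ with $0 \neq v_n \in V_n$.
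\end{itemize}
\end{definition}

Both follow from $\CC$. The next lemma passes from finite sets to single points by means of an algebra structure.

\begin{lemma} \label{lem-convex}
$\HC$ implies $\CMC$, and $\CMC$ implies that every sequence of non-empty convex subsets of vector spaces has a choice function.
\end{lemma}
\pf Apply $\HC$ to the non-empty sets $S_1 \times \cdots \times S_n$. Given $i$, take the least $n \in A$ with $n \geq i$, and project $F_n$ to $S_i$. For the second claim, choose non-empty finite sets $F_n \subseteq S_n$ and evaluate the uniform combination $|F_n|^{-1} \sum_{x \in F_n} [x] \in \Delta S_n$ in the algebra $S_n$. \qedbox

Averaging is of no use when we need a \emph{non-zero} vector, as the candidates may cancel. The coefficients must then depend on the outcome, and this is what a selection function provides.

\begin{definition}[\cite{EO}]
Let $R$ be a $T$-algebra. A \emph{$T$-selection function} on $X$ is a map $\varepsilon \colon (X \to R) \to TX$. Its \emph{outcome} on $p \colon X \to R$ is $\overline{\varepsilon}(p) = p^*(\varepsilon(p))$. For $T = L$, the \emph{product} of $\varepsilon$ on $X$ and $\delta$ on $Y$ is the selection function on $X \times Y$ given by
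\[ (\varepsilon \otimes \delta)(q) = \sum_{x,y} a_x b_{x,y} [(x,y)], \]
where $\delta(q_x) = \sum_y b_{x,y}[y]$ and $\varepsilon(x \mapsto \overline{\delta}(q_x)) = \sum_x a_x [x]$.
\end{definition}

Escard\'o and Oliva prove, for any strong monad, that outcomes respect products. For $L$ this is immediate from linearity:
\begin{equation} \label{eq-outcome}
\overline{\varepsilon \otimes \delta}\,(q) = \overline{\varepsilon}\big(x \mapsto \overline{\delta}(q_x)\big).
\end{equation}
Let $\sigma$ be the $L$-selection function on $\FF_2 = \{0,1\}$ defined by
\[
\sigma(p) = \begin{cases} [0] + [1] & \mbox{if } p(0) + p(1) \neq 0 \\ [0] - [1] & \mbox{otherwise.} \end{cases}
\]
Then $\overline{\sigma}(p) \neq 0$ whenever $p(0) \neq 0$. We iterate the product by letting $\sigma_0$ return the empty tuple with coefficient $1$, and putting $\sigma_{k+1} = \sigma \otimes \sigma_k$. On an orbit this product finds a non-vanishing term of the usual decomposition into characters.

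\begin{lemma} \label{lem-character}
Let $W$ be a vector space and $w \colon \FF_2^k \to W$ a map with $w(0) \neq 0$. There is a character $\chi$ of $\FF_2^k$ such that $\sum_h \chi(h) w(h) \neq 0$.
\end{lemma}
\pf Since $\sigma$ only tests whether a sum vanishes, induction on $k$ gives $\sigma_k(\Phi \circ q) = \sigma_k(q)$ for every injective linear $\Phi \colon R \to R$.

Suppose that $\FF_2^k$ acts linearly on $R$ and that $q(h) = h \cdot r$ with $r \neq 0$. We claim that $\sigma_k(q) = \sum_h \chi(h)[h]$ for a character $\chi$, and that $\overline{\sigma_k}(q) \neq 0$. This is clear for $k = 0$. For $k+1$ we have $q_1 = \Phi \circ q_0$, where $\Phi$ is the action of the first generator. So $\sigma_k(q_1) = \sigma_k(q_0)$, which by induction is given by a character $\chi'$. Hence the coefficient of $(x,h)$ in $\sigma_{k+1}(q)$ is $(\pm 1)^x \chi'(h)$, with a fixed sign, and this is a character. The outcome is non-zero by (\ref{eq-outcome}), because $\overline{\sigma_k}(q_0) \neq 0$.

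Now let $R$ be the space of maps $\FF_2^k \to W$ with the translation action, and let $r = w$. The non-zero map $\overline{\sigma_k}(q)$ takes at $g$ the value
\[ \sum_h \chi(h) w(g+h) = \chi(g) \sum_h \chi(h) w(h), \]
so the last sum is non-zero. \qedbox

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monadic Choice and the Three Theorems} \label{sec-three}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The textbook implications between the three theorems do not use choice.

\begin{lemma} \label{lem-chain}
For each of the three classes of spaces, $\OM$ implies $\CG$, and $\CG$ implies $\UB$.
\end{lemma}
\pf A closed graph in $X \times Y$, with the maximum $F$-norm, is a space of the same class. Its projection onto $X$ is a continuous linear bijection. If that projection is open then the given map is continuous.

For the second implication let $B$ be the space of bounded families $(y_i)_{i \in I}$ in $Y$, with the $F$-norm $\sup_i \|y_i\|$. A uniform limit of bounded families is bounded, so $B$ is complete and belongs to the same class as $Y$. The graph of $x \mapsto (T_i x)_i$ is the intersection of the closed sets $\{(x,y) : T_i x = y_i\}$. Continuity of this map is the conclusion of $\UB$. \qedbox

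\begin{lemma} \label{lem-reverse}
$\UB$ for Banach spaces implies $\HC$ and $\LC$.
\end{lemma}
\pf For $\HC$, let $S$ be the disjoint union of the $S_n$. Let $T_n \colon \ell_1(S) \to \ell_\infty(S)$ multiply by $n$ on $S_n$ and by $0$ elsewhere. Since $\|T_n\| = n$, there is $x$ with $\|x\|_1 \leq 1$ and $(T_n x)_n$ unbounded. The set $F_n = \{ s \in S_n : |x(s)| > 1/n \}$ has at most $n$ elements, and it is non-empty for infinitely many $n$.

For $\LC$, the norms on $V_n$ form a non-empty convex set. By $\HC$ and Lemma \ref{lem-convex} we can choose a norm on each $V_n$. Let $X$ be the $\ell_1$-sum of these Banach spaces and let $T_n$ be $n$ times the projection onto the $n$-th summand. Again some $(T_n x)_n$ is unbounded, and this $x$ has infinitely many non-zero coordinates. \qedbox

The converse takes two steps. The first is Zabreiko's lemma \cite{Zabreiko} applied to a separable subspace. Call $q$ \emph{countably subadditive} if $q(x) \leq \sum_j q(x_j)$ whenever $x = \sum_j x_j$.

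\begin{lemma} \label{lem-zabreiko}
Assume $\CMC$, and let $q$ be a countably subadditive $F$-seminorm on an $F$-space $X$. If $x_n \to 0$ then $q(x_n) \to 0$.
\end{lemma}
\pf Enumerate the rational span of the $x_n$ as $(d_k)$, and let $X_0$ be its closure. This is a separable $F$-space, and we show that $q$ is continuous at $0$ on $X_0$. The injection $x \mapsto (\|x - d_k\|)_k$ into $\RR^\omega$ gives a linear ordering of $X_0$. So $\CMC$ provides a choice function for each sequence of non-empty subsets of $X_0$.

Fix $\epsilon > 0$ and let $B_j = \{ x \in X_0 : q(x) \leq 2^{-j}\epsilon \}$. As $X_0 = \bigcup_{m \geq 1} m B_{j+1}$, the closure of $B_{j+1}$ has an interior point in $X_0$. As $B_{j+1} - B_{j+1} \subseteq B_j$, the closure of $B_j$ contains a ball $\{ x \in X_0 : \|x\| < \delta_j \}$. We take $\delta_j = 2^{-i}$ for the least suitable $i \geq j$. For each $(j,k)$ such that $B_j$ has a point at distance less than $\delta_{j+1}/2$ from $d_k$, choose such a point $z_{j,k}$.

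Let $r_0 \in X_0$ satisfy $\|r_0\| < \delta_0$. If $r_j \in X_0$ and $\|r_j\| < \delta_j$, then some $d_k$ and some point of $B_j$ are both at distance less than $\delta_{j+1}/4$ from $r_j$. So there is a least $k_j$ such that $z_{j,k_j}$ is defined and $r_{j+1} = r_j - z_{j,k_j}$ satisfies $\|r_{j+1}\| < \delta_{j+1}$. This recursion gives $r_0 = \sum_j z_{j,k_j}$, whence $q(r_0) \leq 2\epsilon$. \qedbox

The second step is to find a sequence witnessing a discontinuity. With $\CC$ this is trivial. With convexity it can be done by combining candidates.

\begin{lemma} \label{lem-witness}
Assume $\HC + \LC$. Let $q$ be a convex $F$-seminorm on a Fr\'echet space $X$. If $q$ is not continuous at $0$, there are $\epsilon > 0$ and a sequence converging to $0$ on which $q \geq \epsilon$.
\end{lemma}
\pf Take $\epsilon$ such that $U = \{x : q(x) < \epsilon\}$ is not a neighbourhood of $0$. The Minkowski functional $r$ of $U$ is a seminorm, and $\{r < 1\} \subseteq U \subseteq \{r \leq 1\}$. Hence the sets
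\[ S_n = \{ x : \|x\| < 1/n \mbox{ and } r(x) \geq 2n \} \]
are non-empty. Let $(F_n)_{n \in A}$ be given by $\HC$. Give $\RR^{F_n}$ its standard inner product and let $\pi_n(a) = \sum_{x \in F_n} a(x)\, x$.

Consider the positive semidefinite quadratic forms $Q$ on $\RR^{F_n}$ such that
\[ Q(a) \leq r(\pi_n a)^2 \mbox{ for all } a, \qquad \operatorname{trace} Q \geq 4n^2. \]
They form a convex set. It is non-empty: by the finite-dimensional Hahn--Banach theorem there is a linear $\varphi$ with $|\varphi| \leq r \circ \pi_n$ and $\varphi \geq 2n$ at one of the basis vectors, and we can take $Q = \varphi^2$. By Lemma \ref{lem-convex} choose such a form $Q_n$ for each $n \in A$. Its largest eigenvalue is at least $4n$, because the dimension is at most $n$.

Apply $\LC$ to the corresponding eigenspaces and normalise. For infinitely many $n$ we obtain a unit vector $a_n$ with $r(\pi_n a_n) \geq 2\sqrt{n}$. Put $y_n = \pi_n(a_n)/\sqrt{n}$. Since $\sum_x |a_n(x)| \leq \sqrt{n}$, the vector $y_n$ is an absolutely convex combination of points of $F_n$, and so $\|y_n\| < 1/n$. But $r(y_n) \geq 2$, and so $q(y_n) \geq \epsilon$. \qedbox

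\begin{lemma} \label{lem-open}
$\HC + \LC$ implies $\OM$ for Fr\'echet spaces, and $\CC$ implies $\OM$ for $F$-spaces.
\end{lemma}
\pf Let $S \colon Y \to X$ be a continuous linear surjection and let
\[ q(x) = \inf \{ \|y\| : Sy = x \}. \]
This is an $F$-seminorm, convex in the Fr\'echet case, and $S$ is open if $q$ is continuous at $0$. Suppose that $x = \sum_j x_j$ with $\sum_j q(x_j) < \infty$, and let $\epsilon > 0$. Choose points
\[ y_j \in \{ y : Sy = x_j \mbox{ and } \|y\| < q(x_j) + 2^{-j}\epsilon \}. \]
This is possible by $\CC$, or in the Fr\'echet case by Lemma \ref{lem-convex}. The series $\sum_j y_j$ converges to a preimage of $x$, so $q(x) \leq \sum_j q(x_j) + 2\epsilon$. Thus $q$ is countably subadditive, and Lemma \ref{lem-zabreiko} applies. Continuity of $q$ at $0$ follows by $\CC$, or in the Fr\'echet case by Lemma \ref{lem-witness}. \qedbox

\begin{theorem} \label{thm-convex}
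Over $\ZF$, each of $\UB$, $\CG$ and $\OM$, whether stated for Banach spaces or for Fr\'echet spaces, is equivalent to $\HC + \LC$.
\end{theorem}
\pf By Lemmas \ref{lem-open} and \ref{lem-chain}, $\HC + \LC$ implies all six statements. By Lemma \ref{lem-chain} each of them implies $\UB$ for Banach spaces, and Lemma \ref{lem-reverse} completes the cycle. \qedbox

If balls need not be convex, an $F$-norm can detect whether a vector distinguishes between the candidates. The one used below is a finite-dimensional form of convergence in measure for operators (cf.\ \cite{Nelson}).

\begin{theorem} \label{thm-F}
Over $\ZF$, each of $\UB$, $\CG$ and $\OM$ for $F$-spaces is equivalent to $\CC$.
\end{theorem}
\pf By Lemmas \ref{lem-open} and \ref{lem-chain} it remains to derive $\CC$ from $\UB$ for $F$-spaces. By Lemmas \ref{lem-reverse} and \ref{lem-convex} we have $\CMC$ and $\LC$. Using $\CMC$, and then products as in Lemma \ref{lem-convex}, it is enough to show that any sequence $(S_n)_{n \geq 1}$ of non-empty finite sets has a choice function on infinitely many indices.

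Let $m_n = |S_n|$. Let $M_n$ be the space of linear maps $\RR^{m_n} \to \RR^{S_n}$, with the Euclidean operator norm $|\cdot|$, and define
\[ q_n(v) = \inf \{\, |v - b| + \rank(b)/m_n : b \in M_n \,\}. \]
This is a complete $F$-norm on $M_n$, since rank is subadditive and
\[ \min(|v|, 1/m_n) \leq q_n(v) \leq \min(|v|, \rank(v)/m_n). \]
If $u \in M_n$ is an isometry then $q_n(u) = 1$, because $|u - b| < 1$ makes $b$ invertible.

Let $X$ be the $\ell_1$-sum of the spaces $(M_n, |\cdot|)$. Let $Y$ be the $F$-space of all $y \in \prod_n M_n$ for which $\|y\| = \sum_n q_n(y_n)$ is finite. Define the continuous map $T_n \colon X \to Y$ by letting $T_n x$ have $n x_n$ in place $n$ and $0$ elsewhere. For each $n$ there is $x$ with $\|x\| = 1/n$ and $\|T_n x\| = 1$. So by $\UB$ there is one $x$ for which $(T_n x)_n$ is unbounded, and hence does not tend to $0$. As $\|T_n x\| \leq \rank(x_n)/m_n$, there is $k$ with $\rank(x_n) \geq m_n/k$ for infinitely many $n$.

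For such an $n$ the matrix $x_n$, whose rows are indexed by $S_n$, has at least $m_n/k$ distinct rows. So some row occurs at most $k$ times. Take the lexicographically first such row, and let $F_n \subseteq S_n$ be the set of its occurrences. We have chosen non-empty subsets of size at most $k$ on infinitely many indices.

Let $k$ be least such that this is possible, and suppose that $k \geq 2$. Then all but finitely many of the chosen sets $F_n$ have size exactly $k$. Apply $\LC$ to the spaces of functions $F_n \to \RR$ with sum zero. A non-zero function of this kind attains its maximum on a non-empty proper subset of $F_n$, which contradicts the minimality of $k$. Hence $k = 1$. \qedbox

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite Subsets of $\omega \times \omega_1$} \label{sec-groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on we work in $\ZFC + \CH$. Let
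\[ E = \power{\omega}, \qquad G = \power{\omega \times \omega_1}, \]
both regarded as vector spaces over $\FF_2$, with symmetric difference written $+$. An element $a \in E$ should be thought of as swapping the $n$-th pair for each $n \in a$. We first construct a filter of subspaces of $E$, which will account for $\HC$ and $\LC$. We then lift it to $G$, so that the pairs can be made out of ordinary sets, without atoms. The first construction follows the pattern of Rudin's construction of a P-point \cite{Rudin}.

\begin{lemma} \label{lem-filter}
There is a family $\DD$ of infinite subspaces of $E$, closed under finite intersections and containing all subspaces of finite index, such that
\begin{itemize}
\item[$(a)$] for every sequence $(D_n)_{n \geq 1}$ in $\DD$ there is $D \in \DD$ with $[D : D \cap D_n] \leq n$ for all $n \geq 1$, and
\item[$(b)$] for every sequence of linear maps $\varphi_n \colon E \to \FF_2$ there is $D \in \DD$ on which infinitely many $\varphi_n$ vanish.
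\end{itemize}
\end{lemma}
\pf Write $C \leq^* D$ if $[C : C \cap D]$ is finite. This relation is transitive. We first show that a single requirement can be met inside any infinite subspace $C$.

For $(a)$, suppose that $C \leq^* D_n$ for all $n$. Choose linearly independent vectors $e_k \in C \cap \bigcap_{1 \leq n < 2^{k+1}} D_n$, for $k \geq 0$, and let $C'$ be their span. If $2^k \leq n < 2^{k+1}$ then $e_j \in D_n$ for all $j \geq k$, so $[C' : C' \cap D_n] \leq 2^k \leq n$.

For $(b)$, since $E$ is countable we can pass to a subsequence along which $\varphi_n$ converges pointwise to a linear map $\varphi$. Suppose that $e_0, \ldots, e_{k-1} \in \ker \varphi$ and $n_0 < \cdots < n_{k-1}$ have been chosen. Take a later index $n_k$ such that $\varphi_{n_k}$ vanishes on $e_0, \ldots, e_{k-1}$. Then take $e_k \in C$, independent of these vectors, in the kernels of $\varphi, \varphi_{n_0}, \ldots, \varphi_{n_k}$. Every $\varphi_{n_k}$ vanishes on the span $C'$ of the $e_j$.

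By $\CH$, list all sequences of subspaces and all sequences of linear maps in order type $\omega_1$, each one occurring unboundedly often. We define infinite subspaces $C_\xi$ with $C_\eta \leq^* C_\xi$ for $\xi < \eta < \omega_1$. Let $C_0 = E$. Let $C_{\xi+1}$ be the subspace $C'$ obtained from $C = C_\xi$ and the $\xi$-th sequence, if one of the two constructions applies, and $C_\xi$ otherwise. At a limit stage enumerate the earlier subspaces as $B_0, B_1, \ldots$. Their finite intersections are infinite, so we can take the span of independent vectors $e_k \in B_0 \cap \cdots \cap B_k$.

Let $\DD$ consist of the subspaces $D$ such that $C_\xi \leq^* D$ for some $\xi$. Given countably many members of $\DD$, all large enough $\xi$ serve for all of them. The stated properties follow. \qedbox

The lifting uses a coherent sequence of forests on $\omega_1$. The next lemma is a variant of the constructions behind Velleman's $\omega$-morasses \cite{Velleman} and Todorcevic's function $\rho$ \cite{Todorcevic}.

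\begin{lemma} \label{lem-forest}
There are sets $P_n(\eta) \subseteq \eta$, for $n < \omega$ and $\eta < \omega_1$, such that
\begin{itemize}
\item[$(i)$] if $\xi \in P_n(\eta)$ then $P_n(\xi) = P_n(\eta) \cap \xi$,
\item[$(ii)$] if $\xi < \eta$ then $\xi \in P_n(\eta)$ for all but finitely many $n$,
\item[$(iii)$] $|P_n(\eta)| \leq n$, and $n - |P_n(\eta)| \to \infty$ as $n \to \infty$.
\end{itemize}
\end{lemma}
\pf By recursion on $\eta$, with $P_n(0) = \emptyset$. For $\eta > 0$ take ordinals $\eta_0 \leq \eta_1 \leq \cdots$ below $\eta$ such that each $\xi < \eta$ is at most some $\eta_j$. By $(ii)$ and $(iii)$ below $\eta$, there are $n_0 < n_1 < \cdots$ such that for all $n \geq n_j$
\[ \{\eta_0, \ldots, \eta_j\} \subseteq P_n(\eta_j) \cup \{\eta_j\} \quad \mbox{and} \quad |P_n(\eta_j)| \leq n - j - 1. \]
Put $P_n(\eta) = P_n(\eta_j) \cup \{\eta_j\}$ if $n_j \leq n < n_{j+1}$, and $P_n(\eta) = \emptyset$ if $n < n_0$. Then $(i)$ and $(iii)$ are immediate. For $(ii)$, let $\xi \leq \eta_i$. For large $n$ we have $\xi \in P_n(\eta_i) \cup \{\eta_i\}$ and $\eta_i \in P_n(\eta)$, so $\xi \in P_n(\eta)$ by $(i)$. \qedbox

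\begin{definition}[Cones]
The \emph{cone} with root $(n,\zeta)$ is the set
\[ C(n,\zeta) = \{ (n,\theta) : \theta = \zeta \mbox{ or } \zeta \in P_n(\theta) \}. \]
We say that it lies in \emph{column} $n$ and has \emph{rank} $n - |P_n(\zeta)|$. It is a \emph{$\xi$-cone} if $\zeta \geq \xi$ and $P_n(\zeta) \subseteq \xi$.
\end{definition}

The cone $C(n,\xi)$ is always a $\xi$-cone. By $(i)$, the $\xi$-cones partition $\omega \times [\xi,\omega_1)$: the one containing $(n,\theta)$ has as its root $(n,\zeta)$, for the least $\zeta \geq \xi$ in $P_n(\theta) \cup \{\theta\}$. Also by $(i)$, a cone includes the cone of each of its points, and a proper subcone has smaller rank. This gives the following fact, for $\xi \leq \eta$.
\begin{itemize}
\item[$(*)$] The part of a $\xi$-cone $C(n,\zeta)$ lying in $\omega \times [\eta,\omega_1)$ is a disjoint union of $\eta$-cones. If $\zeta < \eta$, they all have smaller rank than $C(n,\zeta)$.
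\end{itemize}
We say that $g \in G$ is \emph{even} on a set if it meets that set in an even number of points, and \emph{odd} on it otherwise.

\begin{definition}[Subgroups of $G$]
Let $n, k < \omega$, let $\xi < \omega_1$, and let $D$ be a subspace of $E$.
\begin{itemize}
\item $K(n,k,\xi)$ consists of those $g$ which are disjoint from $\{n\} \times \xi$ and even on every $\xi$-cone in column $n$ of rank less than $k$.
\item $H(\xi,D)$ consists of those $g$ which are disjoint from $\omega \times \xi$, are even on every $\xi$-cone not of the form $C(n,\xi)$, and satisfy $\pi_\xi(g) \in D$, where
\[ \pi_\xi(g) = \{ n : g \mbox{ is odd on } C(n,\xi) \}. \]
\end{itemize}
\end{definition}

The homomorphism $\pi_\xi \colon H(\xi,D) \to D$ is onto, since it maps $a \times \{\xi\}$ to $a$. So for $D' \subseteq D$ it induces an isomorphism
\begin{equation} \label{eq-quotient}
H(\xi,D)/H(\xi,D') \cong D/D'.
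\end{equation}
Let $E_m = \power{\omega \setminus m}$. This subspace has finite index in $E$, and directly from the definitions
\begin{equation} \label{eq-HK}
H(\xi, E_{n+1}) \subseteq K(n,k,\xi).
\end{equation}

\begin{lemma} \label{lem-directed}
If $\xi \leq \eta$, there is $m$ such that $H(\eta, D \cap E_m) \subseteq H(\xi, D)$ for all $D$.
\end{lemma}
\pf By Lemma \ref{lem-forest}$(ii)$, take $m$ with $C(n,\eta) \subseteq C(n,\xi)$ for all $n \geq m$. Let $g \in H(\eta, D \cap E_m)$. The $\eta$-cones on which $g$ is odd are exactly the $C(n,\eta)$ with $n \in \pi_\eta(g)$, and all these $n$ are at least $m$. By $(*)$, the $\xi$-cones on which $g$ is odd are exactly the $C(n,\xi)$ for the same $n$. \qedbox

\begin{lemma} \label{lem-closed}
If $g \notin K(n,k+1,\xi)$, then $g \notin K(n,k+1,\xi) + K(n,k,\eta)$ for some $\eta < \omega_1$.
\end{lemma}
\pf Take $\eta \geq \xi$ with $g \subseteq \omega \times \eta$. No element of the sum meets $\{n\} \times \xi$, so we may assume that $g$ does not. Then $g$ is odd on a $\xi$-cone $C = C(n,\zeta)$ of rank at most $k$, and necessarily $\zeta < \eta$. Every element of $K(n,k+1,\xi)$ is even on $C$. An element of $K(n,k,\eta)$ meets $C$ only inside $\{n\} \times [\eta,\omega_1)$, and by $(*)$ that part of $C$ is a disjoint union of $\eta$-cones of rank less than $k$. So it too is even on $C$. Hence every element of the sum is even on $C$, whereas $g$ is not. \qedbox

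%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Uniform Boundedness without Choice for Pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the facts about symmetric extensions that we need \cite{Jech, Karagila}. Let an abelian group $G$ act by automorphisms on a forcing $\PP$, and hence on names, and let $\FI$ be a filter of subgroups of $G$. A name is \emph{symmetric} if its stabiliser is in $\FI$, and $\HS$ is the class of hereditarily symmetric names. The class $\HS$ is closed under $G$. The values of its members under a generic filter form a transitive model $N$ of $\ZF$ containing the ground model. The symmetry lemma says that $p \Vdash \phi(\dot{x})$ implies $gp \Vdash \phi(g\dot{x})$. For a set $Z$ of names, $Z^\bullet$ is the canonical name for the set of their values, and we use the same notation for pairs and sequences.

Our forcing $\PP$ consists of the countable partial functions from $\omega \times \omega_1$ to $\{0,1\}$, ordered by extension. It is $\sigma$-closed, so it adds no reals. Let $c \colon \omega \times \omega_1 \to \{0,1\}$ denote the generic function. As in Feferman's model \cite{Feferman}, the group acts by flipping values: for $g \in G = \power{\omega \times \omega_1}$, the condition $gp$ differs from $p$ exactly at the points of $g$ in its domain. Let $\FI$ consist of the subgroups which contain $H(\xi,D)$ for some $\xi < \omega_1$ and $D \in \DD$. By Lemma \ref{lem-directed},
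\begin{itemize}
\item[$(\dagger)$] given countably many members of $\FI$, there is a single $\eta$ such that each of them contains $H(\eta,D)$ for some $D \in \DD$.
\end{itemize}
In particular $\FI$ is a filter. The stabiliser of each condition $p$ is in $\FI$, since it contains $H(\eta,E)$ as soon as the domain of $p$ lies in $\omega \times \eta$.

The $n$-th pair will be reached from $c$ by forming sets of sets about $n$ times (compare the hierarchies of Monro \cite{Monro}). Define names
\begin{align*}
\dot{u}(n,0,\xi) &= \{ (p, (i,j)\check{\ }\,) : i \in \{n\} \times \xi \mbox{ and } p(i) = j \}, \\
\dot{u}(n,k+1,\xi) &= \big\langle\, \{ h\dot{u}(n,k,\eta) : h \in K(n,k+1,\xi) \}^\bullet : \eta < \omega_1 \,\big\rangle^\bullet .
\end{align*}

\begin{lemma} \label{lem-names}
The name $\dot{u} = \dot{u}(n,k,\xi)$ is in $\HS$. If $g \in K(n,k,\xi)$ then $g\dot{u} = \dot{u}$, and otherwise $\Vdash g\dot{u} \neq \dot{u}$.
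\end{lemma}
\pf By induction on $k$. Note that $K(n,k,\xi) \in \FI$ by (\ref{eq-HK}). For $k = 0$, the name $g\dot{u}$ denotes the restriction of $c$ to $\{n\} \times \xi$ with the values on $g$ flipped, and the claims are clear.

For $k+1$, write $K = K(n,k+1,\xi)$. Each entry of $\dot{u}$ is a $K$-orbit of names in $\HS$. So $K$ fixes every entry, and $\dot{u} \in \HS$. Let $g \notin K$, take $\eta$ from Lemma \ref{lem-closed}, and write $\dot{v} = \dot{u}(n,k,\eta)$. For each $h \in K$ we have $g + h \notin K(n,k,\eta)$. So $\Vdash (g+h)\dot{v} \neq \dot{v}$ by induction, and $\Vdash g\dot{v} \neq h\dot{v}$ by the symmetry lemma. Thus $g\dot{v}$ is forced to belong to the $\eta$-th entry of $g\dot{u}$ but not to that of $\dot{u}$. \qedbox

\begin{lemma} \label{lem-pairs}
In $N$ there is a sequence of two-element sets with no choice function.
\end{lemma}
\pf Let $\lambda_n(g) \in \FF_2$ be the parity of $|g \cap (\{n\} \times \omega_1)|$. The $0$-cones in column $n$ partition that column and have rank $n$, so $K(n,n+1,0) \subseteq \ker \lambda_n$. For $i \in \FF_2$ put
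\[ \dot{a}_n^i = \{ g\dot{u}(n,n+1,0) : \lambda_n(g) = i \}^\bullet. \]
Then $g\dot{a}_n^i = \dot{a}_n^{i + \lambda_n(g)}$, so these names are in $\HS$. By Lemma \ref{lem-names} and the symmetry lemma, $\dot{a}_n^0$ and $\dot{a}_n^1$ are forced to be disjoint. They are non-empty, and hence distinct. The name for the sequence of pairs $\{\dot{a}_n^0, \dot{a}_n^1\}^\bullet$ is fixed by all of $G$, so that sequence is in $N$.

Suppose that $p$ forces $\dot{f} \in \HS$ to be a choice function for it. By $\sigma$-closure there are $q \leq p$ and $(i_n)$ with $q \Vdash \dot{f}(n) = \dot{a}_n^{i_n}$ for all $n$. Some $H(\eta,D)$ with $D \in \DD$ fixes both $q$ and $\dot{f}$. Take a non-empty $a \in D$ and $n \in a$. Then $g = a \times \{\eta\}$ lies in $H(\eta,D)$, and $\lambda_n(g) = 1$. Applying $g$ gives $q \Vdash \dot{f}(n) = \dot{a}_n^{i_n + 1}$, a contradiction. \qedbox

The next proof starts from the familiar argument that a $\sigma$-closed forcing with a $\sigma$-complete filter preserves dependent choice (see \cite{Karagila}). Our filter is not $\sigma$-complete, so the chosen names cannot all be fixed at once. They do, however, have finite orbits under a single group of the filter, and we use these orbits as sets of candidates.

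\begin{lemma} \label{lem-model}
$N$ satisfies $\HC$ and $\LC$.
\end{lemma}
\pf Let $\dot{S} \in \HS$, and let $p$ force that $\dot{S}$ is a sequence of non-empty sets, or a sequence of non-zero vector spaces together with their operations. By density it is enough to find an extension of $p$ forcing the required conclusion.

By $\sigma$-closure there are $q \leq p$ and names $\dot{x}_n \in \HS$, for $n \geq 1$, such that $q$ forces $\dot{x}_n \in \dot{S}(n)$, and in the second case also $\dot{x}_n \neq 0$. By $(\dagger)$ there are $\eta$ and $D_0, D_1, \ldots \in \DD$ such that $H(\eta,D_0)$ fixes $q$ and $\dot{S}$, and $H(\eta,D_n)$ fixes $\dot{x}_n$ for $n \geq 1$. Take $D$ from Lemma \ref{lem-filter}$(a)$. Intersecting it with $D_0$ does not increase the indices $[D : D \cap D_n]$, so we may assume that $D \subseteq D_0$. Put
\[ H = H(\eta,D), \qquad H_n = H(\eta, D \cap D_n). \]
By (\ref{eq-quotient}) we have $[H : H_n] \leq n$. The name $h\dot{x}_n$ depends only on the coset of $h$ in $H/H_n$. As $H$ fixes $q$ and $\dot{S}$,
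\begin{equation} \label{eq-orbit}
q \Vdash h\dot{x}_n \in \dot{S}(n) \qquad \mbox{for all } h \in H.
\end{equation}

For $\HC$, let $\dot{F}_n = \{ h\dot{x}_n : h \in H \}^\bullet$. Each $\dot{F}_n$ is fixed by $H$, so $\langle \dot{F}_n : n \geq 1 \rangle^\bullet \in \HS$. By (\ref{eq-orbit}), $q$ forces that $\dot{F}_n$ is a non-empty subset of $\dot{S}(n)$ with at most $n$ elements.

For $\LC$, note that $H/H_n$ is a finite vector space over $\FF_2$. Apply Lemma \ref{lem-character} in the generic extension to the map sending $h \in H/H_n$ to the value of $h\dot{x}_n$. It yields a character which, being a finite object, lies in the ground model. So by $\sigma$-closure there are $q' \leq q$ and characters $\chi_n$ of $H/H_n$ such that, for all $n$,
\begin{equation} \label{eq-sum}
q' \Vdash \sum_{h \in H/H_n} \chi_n(h) \cdot h\dot{x}_n \neq 0,
\end{equation}
the sum being computed in $\dot{S}(n)$. By (\ref{eq-quotient}) there are linear maps $\varphi_n \colon D \to \FF_2$ with $\chi_n(h) = (-1)^{\varphi_n(\pi_\eta h)}$ for $h \in H$. Extend them linearly to $E$. By Lemma \ref{lem-filter}$(b)$ there are $D' \in \DD$ and an infinite set $A$ such that $\varphi_n$ vanishes on $D'$ for all $n \in A$. The group
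\[ H' = \{ g \in H(\eta, D \cap D') : gq' = q' \} \]
belongs to $\FI$, and $\chi_n$ is trivial on it for every $n \in A$.

It remains to name the sequence of the sums in (\ref{eq-sum}) for $n \in A$. Let $Z \subseteq \HS$ be the set of all $G$-translates of names occurring hereditarily in $\dot{S}$. Every vector of each of the spaces is the value of a name in $Z$. Let $\dot{y}$ consist of the pairs $(r, \langle \check{n}, \dot{z} \rangle^\bullet)$ such that $n \in A$, $\dot{z} \in Z$, $r \leq q'$ and
\[ r \Vdash \dot{z} = \sum_{h \in H/H_n} \chi_n(h) \cdot h\dot{x}_n \ \mbox{ in } \dot{S}(n). \]
An element $g \in H'$ fixes $q'$ and $\dot{S}$. It only permutes the terms of this sum, because $\chi_n(g+h) = \chi_n(h)$. So $g\dot{y} = \dot{y}$ by the symmetry lemma, and $\dot{y} \in \HS$. By (\ref{eq-sum}), $q'$ forces that $\dot{y}$ is a function on $A$ whose value at $n$ is a non-zero vector of $\dot{S}(n)$. \qedbox

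\begin{theorem} \label{thm-main}
If $\ZF$ is consistent, then so is $\ZF$ together with the following statements.
\begin{itemize}
\item[$(a)$] The uniform boundedness principle, the closed graph theorem and the open mapping theorem hold for all Fr\'echet spaces, and in particular for all Banach spaces.
\item[$(b)$] There is a sequence of two-element sets with no choice function.
\end{itemize}
Hence the three theorems, separately or together, are strictly weaker than countable choice.
\end{theorem}
\pf If $\ZF$ is consistent then so is $\ZFC + \CH$, and we form the symmetric extension $N$ over a model of that theory. Statement $(a)$ holds in $N$ by Lemma \ref{lem-model} and Theorem \ref{thm-convex}, and $(b)$ holds by Lemma \ref{lem-pairs}. Conversely, $\CC$ implies $\HC + \LC$, and hence $(a)$. \qedbox

In $N$ the choice functions on the first $k$ pairs, for $k < \omega$, form an infinite binary branching tree. A countably infinite subset of this tree would contain arbitrarily long nodes, and so would yield a choice from every pair. Therefore the three theorems imply neither K\"onig's lemma nor that every infinite set has a countably infinite subset.

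%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorems \ref{thm-F} and \ref{thm-main} show that in $N$ all three theorems hold for Fr\'echet spaces and all three fail for $F$-spaces. The difference is the hypothesis on which monadic selection relies: a finite set of candidates can replace a choice when the sets in which the outcome has to lie are algebras for the monad. We have not determined whether either of $\HC$ and $\LC$ implies the other over $\ZF$. Nor do we know whether the Hahn--Banach theorem can be added to the statements of Theorem \ref{thm-main}.

\begin{thebibliography}{99}

\bibitem{Banach} S.~Banach. \emph{Th\'eorie des op\'erations lin\'eaires}. Monografie Matematyczne 1, Warsaw, 1932.

\bibitem{BBS} B.~van den Berg, E.~Briseid and P.~Safarik. A functional interpretation for nonstandard arithmetic. \emph{Annals of Pure and Applied Logic} 163, 2012.

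\bibitem{Blair} C.~E.~Blair. The Baire category theorem implies the principle of dependent choices. \emph{Bull. Acad. Polon. Sci.} 25, 1977.

\bibitem{Brunner} N.~Brunner. Garnir's dream spaces with Hamel bases. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 26, 1987.

\bibitem{EO} M.~Escard\'o and P.~Oliva. The Herbrand functional interpretation of the double negation shift. \emph{The Journal of Symbolic Logic} 82, 2017.

\bibitem{Feferman} S.~Feferman. Some applications of the notions of forcing and generic sets. \emph{Fundamenta Mathematicae} 56, 1965.

\bibitem{Fellhauer} A.~F.~D.~Fellhauer. On the relation of three theorems of analysis to the axiom of choice. \emph{Journal of Logic and Analysis} 9, 2017.

\bibitem{HR} P.~Howard and J.~E.~Rubin. \emph{Consequences of the Axiom of Choice}. American Mathematical Society, 1998.

\bibitem{Jech} T.~Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

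\bibitem{Karagila} A.~Karagila. Preserving dependent choice. arXiv:1810.11301.

\bibitem{Monro} G.~P.~Monro. Models of ZF with the same sets of sets of ordinals. \emph{Fundamenta Mathematicae} 80, 1973.

\bibitem{Nelson} E.~Nelson. Notes on non-commutative integration. \emph{Journal of Functional Analysis} 15, 1974.

\bibitem{Rudin} W.~Rudin. Homogeneity problems in the theory of \v{C}ech compactifications. \emph{Duke Mathematical Journal} 23, 1956.

\bibitem{Sokal} A.~D.~Sokal. A really simple elementary proof of the uniform boundedness theorem. \emph{American Mathematical Monthly} 118, 2011.

\bibitem{Todorcevic} S.~Todorcevic. \emph{Walks on Ordinals and Their Characteristics}. Birkh\"auser, 2007.

\bibitem{Velleman} D.~Velleman. $\omega$-morasses, and a weak form of Martin's axiom provable in ZFC. \emph{Transactions of the American Mathematical Society} 285, 1984.

\bibitem{Zabreiko} P.~P.~Zabreiko. A theorem for semiadditive functionals. \emph{Functional Analysis and Its Applications} 3, 1969.

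\end{thebibliography}

\end{document}
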